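\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{The von Zeipel--Lidov--Kozai critical inclination\\ for every ratio of semi-major axes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the inclination at which a circular orbit becomes unstable in the doubly averaged circular restricted three-body problem, for an arbitrary ratio of semi-major axes. The mutual potential of two inclined concentric rings factors into two hypergeometric functions, and this yields an explicit equation for the threshold in complete elliptic integrals. For an inner orbit we prove that the root is unique and decreases strictly from $\arccos\sqrt{3/5}$ to $0$. We also treat outer orbits, and we show that the inner threshold is exactly the mutual inclination up to which two planets on circular orbits are secularly stable for all mass ratios.
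\end{abstract}

\section{Introduction}

Von Zeipel \cite{zeipel}, Lidov \cite{lidov} and Kozai \cite{kozai} found that the circular orbit of an asteroid, perturbed by a distant planet, becomes unstable once its inclination exceeds
\begin{equation}\label{eq:classical}
  \arccos\sqrt{3/5}\approx 39.23^\circ .
\end{equation}
This value belongs to the limit in which the ratio $\alpha$ of the semi-major axes tends to $0$. For $\alpha>0$ all multipoles contribute, and von Zeipel and Kozai located the threshold numerically. Their computations indicate that there is a single critical inclination $I_*(\alpha)$ and that it decreases with $\alpha$. We prove both statements for all $0<\alpha<1$. We also give the equation for $I_*(\alpha)$ in closed form, namely \eqref{eq:critical}.

Krasinsky \cite{krasinsky} proved that critical inclinations exist for every $\alpha$ and studied them as $\alpha\to1$, a limit also considered by Lidov and Ziglin \cite{lz}. We therefore claim no novelty for existence or for the two limiting cases, although we rederive them. Series representations of the averaged potential continue to be developed, see \cite{kd}, but we know of no earlier closed form for the threshold and no proof of its uniqueness or monotonicity. The monograph \cite{io} contains a detailed history. For two massive planets, Jefferys and Moser \cite{jm} treated small $\alpha$. Larger $\alpha$ have been explored with truncated expansions \cite{lh} and numerical averaging \cite{mg}.

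The argument has three steps. Section \ref{sec:legendre} expresses the two coefficients which decide stability as series of Legendre polynomials. In Section \ref{sec:product} we sum them. The underlying series is the one that Wan and Zudilin \cite{wz} wrote as a product of two hypergeometric functions, and we obtain the version we need from a formula of Bailey \cite{bailey}. Differentiating such products in order to sum weighted series is a technique used for formulas for $1/\pi$ in \cite{cwz,wz,rs}. The factorization reduces uniqueness to convexity properties of one function of one variable. We establish these in Section \ref{sec:threshold}, which ends with the main result, Theorem \ref{thm:inner}.

Section \ref{sec:outer} deals with an asteroid outside the planet's orbit, where there are two critical inclinations. In Section \ref{sec:planets} we drop the assumption that one body is massless. Theorem \ref{thm:planets} states that two prograde circular orbits are stable for every ratio of the planetary masses if and only if their mutual inclination is at most $I_*(\alpha)$. This gives the optimal mass-independent range of inclinations in the Laplace--Lagrange stability theorem for two planets. All of our statements concern the averaged equations, at first order in the planetary masses.

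\section{Step I: A Legendre series for the stability problem}\label{sec:legendre}

Consider two Keplerian ellipses with a common focus, semi-major axes $\alpha<1$ and $1$, and mutual inclination $i$. Let $R$ be the average of the reciprocal distance over both mean anomalies. Up to a positive factor, the secular Hamiltonian is $-R$.

In the restricted problem, one ellipse is the fixed circular orbit of the planet. The other is the orbit of the asteroid, with eccentricity $e$ and argument of pericentre $\omega$. The quantity
\[ c=\cos I:=\sqrt{1-e^2}\,\cos i \]
is conserved. For fixed $c$ we have a system with one degree of freedom, in which the circular orbit of inclination $I$ is an equilibrium. We will see that
\begin{equation}\label{eq:quadratic}
  R=W+e^2\left(A_\pm\cos^2\omega+B_\pm\sin^2\omega\right)+O(e^3),
\end{equation}
where the upper sign refers to an inner asteroid and the lower sign to an outer one. If $A_\pm B_\pm>0$, the equilibrium is a strict extremum of $R$ and hence is Lyapunov stable. If $A_\pm B_\pm<0$, it is a saddle and hence is unstable.

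Let $P_n$ be the Legendre polynomials and put $a_n=P_n(0)^2$. Unless stated otherwise, sums run over \emph{even} $n\geqslant0$, and $P_n$ is evaluated at $c$. Angle brackets denote the uniform average over the angles which appear in them.

\begin{proposition}\label{prop:series}
The expansion \eqref{eq:quadratic} holds with $W=\sum a_n\alpha^nP_n$ and
\begin{gather}
  A_+=\sum_{n\geqslant2}\frac{n+1}{n-1}\,a_n\alpha^nP_{n-1}',\qquad
  A_-=\sum\frac{n}{n+2}\,a_n\alpha^nP_{n+1}',\label{eq:Aseries}\\
  A_\pm+B_\pm=\sum a_n\alpha^n\left(\tfrac12n(n+1)P_n+cP_n'\right).\label{eq:trace}
\end{gather}
\end{proposition}

\begin{proof}
Let $u$ be the angle from the node to the asteroid. Put $k=n$ in the inner case and $k=-n-1$ in the outer case. Expand the reciprocal distance in Legendre polynomials, average over the planet by the addition theorem, and replace the asteroid's mean anomaly by $u$. For small $e$ this gives the geometrically convergent series
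\begin{equation}\label{eq:Rseries}
  R=\sum P_n(0)\alpha^n
  \av{\frac{(1-e^2)^{k+3/2}}{(1+e\cos(u-\omega))^{k+2}}\,\phi_n(u)},
\end{equation}
where $\phi_n(u)=P_n(\sin i\sin u)$. Since $\phi_n$ is even and has period $\pi$, the average equals
\[ \av{\phi_n}+\frac{e^2}{4}\Big(k(k+1)\av{\phi_n}+(k+2)(k+3)\av{\phi_n\cos2u}\cos2\omega\Big)+O(e^4). \]
By the addition theorem again,
\[ \av{\phi_n}=P_n(0)P_n(\cos i),\qquad
   \av{\phi_n\cos2u}=\frac{P_n(0)\sin^2i\;P_n''(\cos i)}{(n-1)(n+2)}. \]
Now $\cos i=c(1+e^2/2)+O(e^4)$ and $(n-1)(n+2)=(k-1)(k+2)$. The coefficient of $a_n\alpha^ne^2$ in $R$ is therefore
\begin{equation}\label{eq:coefficient}
  \frac14\left(n(n+1)P_n+2cP_n'+\frac{k+3}{k-1}(1-c^2)P_n''\cos2\omega\right).
\end{equation}
This proves \eqref{eq:quadratic} and \eqref{eq:trace}. At $\omega=0$, Legendre's equation turns \eqref{eq:coefficient} into $\frac{k+1}{k-1}(cP_n'-kP_n)$. Then \eqref{eq:Aseries} follows from
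\begin{equation}\label{eq:contiguous}
  cP_n'-nP_n=P_{n-1}',\qquad cP_n'+(n+1)P_n=P_{n+1}',
\end{equation}
where $P_{-1}'=0$.
\end{proof}

These series are even in $c$, so it is enough to consider $0<I\leqslant\pi/2$. We also use the endpoint $I=0$, at which the series remain analytic. For later use we record that
\begin{equation}\label{eq:Bseries}
\begin{split}
  B_+&=\sum_{n\geqslant2}a_n\alpha^n\left(\frac{n(n+3)}2P_n-\frac2{n-1}P_{n-1}'\right)\\
  &=\tfrac38(5c^2-3)\alpha^2+O(\alpha^4).
\end{split}
\end{equation}

\section{Notation}\label{sec:notation}

We write $s=\sin I$ and introduce the angles
\[ \sigma=2\arctan\alpha,\qquad \delta=\arcsin(c\sin\sigma),\qquad
   \theta_1=\frac{\sigma+\delta}2,\qquad\theta_2=\frac{\sigma-\delta}2. \]
As $I$ decreases from $\pi/2$ to $0$, the angle $\delta$ increases from $0$ to $\sigma<\pi/2$. Put
\[ C=\cos\sigma=\frac{1-\alpha^2}{1+\alpha^2},\qquad L=\cos\delta,\qquad
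   w=\frac CL,\qquad \nu=\frac{C}{2L^2}. \]
Both $L$ and $w$ lie in $[C,1]$, and
\begin{equation}\label{eq:trig}
\begin{gathered}
  2\cos\theta_1\cos\theta_2=L(1+w),\qquad 2\sin\theta_1\sin\theta_2=L(1-w),\\
  \sin2\theta_{1,2}=L\sin\sigma\pm C\sin\delta,\\
  \sin2\theta_1\sin2\theta_2=L^2(1-w^2)=s^2\sin^2\sigma .
\end{gathered}
\end{equation}
Let $F(x)={}_2F_1(\frac14,\frac34;1;x)$, so that $(x(1-x)F')'=\frac3{16}F$. With $x=\sin^2\theta$, set
\[ f(\theta)=F(x),\qquad \gamma(x)=(1-x)\frac{F'(x)}{F(x)},\qquad
   g(\theta)=\frac{f'(\theta)}{2f(\theta)}=\gamma(x)\tan\theta . \]
The differential equation becomes
\begin{gather}
  (x\gamma)'=\frac3{16}-\frac{x\gamma^2}{1-x},\label{eq:ricgamma}\\
  g'=\tfrac38-2g\cot2\theta-2g^2=\tfrac38-\gamma+\gamma(1-2\gamma)\tan^2\theta.\label{eq:ricg}
\end{gather}
Finally, we put $g_j=g(\theta_j)$ and
\begin{gather*}
  p=g_1+g_2,\qquad q=g_1-g_2,\qquad Q=g_1g_2,\\
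  Z=p\sin\sigma,\qquad Y=q\tan\delta,\qquad
  \Omega=\nu(Z+CY)-(1-w^2)\left(\tfrac3{16}-Q\right).
\end{gather*}
The operators $D=\alpha\,\partial/\partial\alpha$ and $\vartheta=c\,\partial/\partial c$ refer to the variables $(\alpha,c)$. A dot denotes $\partial/\partial\delta$ at fixed $\sigma$.

\section{Step II: Separating the variables}\label{sec:product}

\begin{proposition}\label{prop:product}
For $0<\alpha<1$ and $0\leqslant I\leqslant\pi/2$,
\begin{equation}\label{eq:product}
  W=\cos(\sigma/2)\,f(\theta_1)f(\theta_2).
\end{equation}
\end{proposition}

\begin{proof}
Since $W$ is the mean reciprocal distance between two circles,
\begin{equation}\label{eq:Wintegral}
  W=\cos\frac\sigma2\av{(1-\sin\sigma\cos u_1\cos u_2-\sin\delta\sin u_1\sin u_2)^{-1/2}}.
\end{equation}
The expression in parentheses is
\[ 1-\sin\theta_1\cos\theta_2\cos(u_1-u_2)-\cos\theta_1\sin\theta_2\cos(u_1+u_2). \]
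Put $x=\sin^2\theta_1$ and $y=\sin^2\theta_2$. The binomial theorem shows that the average is
\[ \sum_{j,k\geqslant0}\frac{(\frac14)_{j+k}(\frac34)_{j+k}}{j!^2\,k!^2}\,[x(1-y)]^j[y(1-x)]^k . \]
Bailey's formula \cite[\S9.6]{bailey} for the Appell function $F_4$ states that, for small $x,y$ and $d+d'=a+b+1$,
\[ F_4\big(a,b;d,d';x(1-y),y(1-x)\big)={}_2F_1(a,b;d;x)\,{}_2F_1(a,b;d';y). \]
The case $a=\frac14$, $b=\frac34$, $d=d'=1$ gives \eqref{eq:product} for small angles. Both sides are real analytic on the square $|\sigma|,|\delta|<\pi/2$, so they agree on all of it.
\end{proof}

\begin{remark}
Let $K$ and $E$ be the complete elliptic integrals, regarded as functions of the modulus. At $c=1$ we have $W=\frac2\pi K(\alpha)$, so \eqref{eq:product} gives $f(\theta)=\frac2\pi K(k)/\cos\frac\theta2$ with $k=\tan\frac\theta2$. Consequently
\begin{equation}\label{eq:gKE}
  g(\theta)=\frac1{4k}\left(\frac{E(k)}{K(k)\cos\theta}-1\right).
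\end{equation}
Since $K$ grows only logarithmically, $g(\theta)\to\infty$ as $\theta\to\pi/2$.
\end{remark}

The denominators $n-1$ and $n+2$ in \eqref{eq:Aseries} appear to require integrals of the product \eqref{eq:product}. The recurrence for $a_n$ allows us to use derivatives instead.

\begin{proposition}\label{prop:closed}
We have
\begin{align}
  A_\pm/W&=\pm Z+(1\mp C)(Y+8Q),\label{eq:Aclosed}\\
  B_\pm/W&=\Omega\mp(Z-CY)-8(1\mp C)Q.\label{eq:Bclosed}
\end{align}
\end{proposition}

\begin{proof}
The definitions give $D\sigma=\sin\sigma$, $D\delta=C\tan\delta$ and $\vartheta\delta=\tan\delta$. In particular $D\theta_j=\sin2\theta_j/(2L)$. Let
\[ \Pi=Z+CY=\frac{g_1\sin2\theta_1+g_2\sin2\theta_2}{L},\qquad
   \Xi=\left(\Pi+2C\left(\tfrac3{16}-Q\right)\right)\tan^2\delta . \]
By \eqref{eq:ricg}, $(g\sin2\theta)'=(\frac38-2g^2)\sin2\theta$. Together with \eqref{eq:trig} this yields
\begin{align*}
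  D\Pi+\Pi^2&=\tfrac38(1+w^2-2C^2)+2(1-w^2)Q+C\Pi\tan^2\delta,\\
  \vartheta\Pi+Y\Pi&=\Xi,
\end{align*}
the terms in $g_j^2$ having cancelled. Differentiating \eqref{eq:product}, we thus find
\begin{equation}\label{eq:derivatives}
\begin{aligned}
  DW&=\left(\Pi-\tfrac{1-C}2\right)W, & D(D+1)W&=2\Omega W,\\
  \vartheta W&=YW, & \vartheta DW&=\left(\Xi-\tfrac{1-C}2Y\right)W.
\end{aligned}
\end{equation}
Next, consider the series
\begin{align*}
  T_+&=\sum_{n\geqslant2} a_n\alpha^nP_{n-1}', & S_+&=\sum_{n\geqslant2}\frac{a_n}{n-1}\alpha^nP_{n-1}',\\
  T_-&=\sum a_n\alpha^nP_{n+1}', & S_-&=\sum\frac{a_n}{n+2}\alpha^nP_{n+1}',
\end{align*}
for which $A_\pm=T_\pm\pm2S_\pm$. By \eqref{eq:contiguous}, $T_+=(\vartheta-D)W$ and $T_-=(\vartheta+D+1)W$. Hence
\begin{equation}\label{eq:T}
  T_\pm/W=(1\mp C)\left(Y+\tfrac12\right)\mp Z .
\end{equation}
The recurrence $n^2a_n=(n-1)^2a_{n-2}$ implies
\[ \frac{a_n}{n-1}=(n-1)a_{n-2}-(n+1)a_n,\qquad \frac{a_n}{n+2}=(n+2)a_{n+2}-na_n . \]
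Therefore $S_+=\alpha^2(D+1)T_--(D+1)T_+$ and $S_-=\alpha^{-2}DT_+-DT_-$. Inserting \eqref{eq:derivatives} and $\alpha^2=(1-C)/(1+C)$, we get
\[ (1\pm C)\frac{S_\pm}W=\pm\left(4\Omega-2C\Xi+\frac{1-C^2}2\right)+(1\mp C)\Pi-C(1\pm C)Y . \]
Since $2\Omega-C\Xi=C\Pi-2(1-C^2)(\frac3{16}-Q)$, this reduces to
\begin{equation}\label{eq:S}
  S_\pm/W=Z\pm(1\mp C)\left(4Q-\tfrac14\right).
\end{equation}
Equations \eqref{eq:T} and \eqref{eq:S} prove \eqref{eq:Aclosed}. By \eqref{eq:trace} and \eqref{eq:derivatives} we have $A_\pm+B_\pm=(\Omega+Y)W$, and \eqref{eq:Bclosed} follows.
\end{proof}

\section{Step III: Locating the threshold}\label{sec:threshold}

It is clear from \eqref{eq:Aclosed} that $A_+>0$. The inner problem is thus decided by the sign of $B_+$, and we begin with the properties of $g$ that control it.

\begin{proposition}\label{prop:g}
The function $\gamma$ is positive, decreasing and concave on $[0,1)$, with $\gamma(0)=\frac3{16}$. On $[0,\pi/2)$, the function $g$ is convex, has positive derivative, and satisfies
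\begin{equation}\label{eq:glower}
  g(\theta)\left(\cos\theta+\tfrac17\sin^2\theta\right)\geqslant\tfrac3{16}\sin\theta .
\end{equation}
\end{proposition}

\begin{proof}
We have $\gamma F=\frac3{16x}\int_0^xF$, and $F$ is positive and increasing. Hence $0<\gamma\leqslant\frac3{16}$. Moreover $\gamma F$ increases, which means that $(1-x)\gamma'\geqslant-\gamma^2$. Differentiating \eqref{eq:ricgamma} twice gives
\[ \left(x^3F^2\gamma''\right)'=-x^2F^2\left(\frac{2\gamma\,(\gamma+2(1-x)\gamma')}{(1-x)^3}+\frac{2x\gamma'^2}{1-x}\right), \]
and this is negative for $x>0$ because $\gamma-2\gamma^2>0$. So $\gamma$ is concave. It decreases since $\gamma'(0)=-\gamma(0)^2/2$.

In the last expression of \eqref{eq:ricg}, the factors $1-2\gamma$ and $\gamma\tan^2\theta=g\tan\theta$ are nonnegative, so $g'>0$. Both factors then increase, as does $\frac38-\gamma$. Hence $g$ is convex.

The same expression shows that $g'/g\geqslant\cot\theta+\frac58\tan\theta$. Therefore
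\[ (g\sin^3\theta)'\geqslant\frac{g\sin^2\theta}8\left(27\cos\theta+\frac5{\cos\theta}\right)
   \geqslant\frac{21}8\,g\sin^2\theta\geqslant7g^2\sin2\theta . \]
Integrating \eqref{eq:ricgamma}, we obtain
\[ \left(\tfrac3{16}-\gamma\right)\sin^2\theta=\int_0^\theta g(t)^2\sin2t\,\md t\leqslant\tfrac17g\sin^3\theta, \]
which is \eqref{eq:glower}.
\end{proof}

Since $\gamma$ decreases from $\frac3{16}$, we have $g_j\leqslant\frac3{16}\tan\theta_j$ and $g_1\tan\theta_2\leqslant g_2\tan\theta_1$. By \eqref{eq:trig}, it follows that
\begin{equation}\label{eq:bounds}
  0\leqslant q\leqslant cp,\qquad
  p\leqslant\frac{3\sin\sigma}{8L(1+w)}\leqslant\frac{3\sin\sigma}{16\,C},\qquad
  Q\leqslant\frac9{256}\,\frac{1-w}{1+w}.
\end{equation}

\begin{proposition}\label{prop:unique}
For $0<\delta<\sigma$ we have $\dot Z\geqslant0$, $\dot Y\geqslant0$ and
\begin{equation}\label{eq:Qdot}
  -\dot Q\geqslant\frac{g_1\,g'(\theta_2)\,C\sin\delta}{\sin2\theta_1}>0 .
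\end{equation}
Moreover, $\beta=B_+/(WZ)$ satisfies $\dot\beta>0$. It is negative at $\delta=0$ and positive at $\delta=\sigma$.
\end{proposition}

\begin{proof}
Since $g$ is increasing and convex, $p$, $q$ and $q/p$ increase with $\delta$. So do $Z$, $Y$ and $Y/Z$. Write $g'/g=2\eta/\sin2\theta$, where
\[ \eta(\theta)=1+\frac{\gamma'(x)}{2\gamma(x)}\sin^22\theta>0 . \]
The quotient $\gamma'/\gamma$ is negative and decreasing, and $\sin2\theta_1>\sin2\theta_2$. Hence $\eta(\theta_1)\leqslant\eta(\theta_2)$, and
\[ -\dot Q=Q\left(\frac{\eta(\theta_2)}{\sin2\theta_2}-\frac{\eta(\theta_1)}{\sin2\theta_1}\right)
   \geqslant\frac{g_1g'(\theta_2)}2\left(1-\frac{\sin2\theta_2}{\sin2\theta_1}\right). \]
This is \eqref{eq:Qdot}. By \eqref{eq:Bclosed},
\begin{equation}\label{eq:beta}
  \beta=\nu-1+(1+\nu)\frac{CY}Z-\frac JZ,\qquad
  J=(1-w^2)\left(\tfrac3{16}-Q\right)+8(1-C)Q .
\end{equation}
We have $Q<\frac3{16}$ and $1-w^2\leqslant2(1-C)$. Thus $J\geqslant0$ and
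\[ \dot J=-2w\dot w\left(\tfrac3{16}-Q\right)+\big(8(1-C)-(1-w^2)\big)\dot Q\leqslant0 . \]
Since $\dot\nu>0$, we conclude that $\dot\beta>0$. At $\delta=0$ we have $Y=0$ and $\beta\leqslant C/2-1<0$. At $\delta=\sigma$ we have $J=0$ and $CY=Z$, so $\beta=2\nu>0$.
\end{proof}

Hence $B_+$ has exactly one zero $I_*(\alpha)$ in $(0,\pi/2)$. At this zero $\partial B_+/\partial I<0$, and so $I_*$ is real analytic.

\begin{proposition}\label{prop:limits}
For all $\alpha$ we have $\sin^2I_*<(1-\alpha^2)/2$. Moreover, $\cos^2I_*\to3/5$ as $\alpha\to0$, and $\sin^2I_*\sim(1-\alpha)/2$ as $\alpha\to1$.
\end{proposition}

\begin{proof}
From \eqref{eq:bounds}, \eqref{eq:trig} and $J\geqslant\frac3{16}(1-w^2)$ we get
\[ \frac{CY}Z\leqslant wc^2,\qquad \frac JZ\geqslant\frac{s^2(1+w)}{2L}. \]
If $s^2=(1-\alpha^2)/2$, then $L^2=C$, $w=L$, $\nu=\frac12$ and $c^2=1/(1+L^2)$. In that case
\[ \beta\leqslant-\frac{1-2L+2L^2}{2(1+L^2)}<0, \]
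which proves the bound. The first limit follows from \eqref{eq:Bseries}. For the second, fix $t>0$, take $s^2=t(1-\alpha)$, and let $\alpha\to1$. Then $\nu\to1/(2t)$, $w\to0$ and $\theta_1\to\pi/2$. So $Z\to\infty$, while $J$ stays bounded. Thus $\beta\to1/(2t)-1$, which changes sign at $t=\frac12$.
\end{proof}

To study the dependence on $\alpha$, we first remove the weights $a_n$ from \eqref{eq:Bseries}. Define
\[ \cB(r)=\sum_{n\geqslant2}r^n\left(\frac{n(n+3)}2P_n-\frac2{n-1}P_{n-1}'\right). \]

\begin{proposition}\label{prop:kernel}
Let $0<I<\pi/2$. Then $\cB$ has at most one zero in $(0,1)$. At such a zero it changes sign from positive to negative.
\end{proposition}

\begin{proof}
In this proof the notation of Section \ref{sec:notation} is used with $r$ in place of $\alpha$. Put $X=1/L$ and $\tau=\cot^2I$. Then
\begin{equation}\label{eq:Xw}
  X^2=1+\tau(1-w^2),\qquad DX=w(X^2-1),\qquad Dw=-X(1-w^2).
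\end{equation}
Let $G=\sum r^nP_n$ and $H=\sum r^nP_{n+1}'$. These are the even parts of $(1-2rc+r^2)^{-1/2}$ and $(1-2rc+r^2)^{-3/2}$. In particular $G=X\cos\frac\sigma2\cos\frac\delta2$, so that
\[ DG=\left(w\left(X-\tfrac12\right)-\tfrac12\right)G,\qquad
   \vartheta G=\left(X\left(X-\tfrac12\right)-\tfrac12\right)G. \]
We claim that
\begin{equation}\label{eq:H}
  r^2H=(X-w)\left(X-\tfrac12\right)G,\qquad r\int_0^rH=\frac{X-w}{1+w}\,G .
\end{equation}
The first identity is $r^2H=(\vartheta-D)G$. In the second, both sides are $O(r^2)$, and by \eqref{eq:Xw} the operator $D-1$ sends both to $r^2H$.

Since $\cB=\frac12D(D+3)G-2r\int_0^rH$, we obtain
\[ \frac{2\cB}G=(3w^2-1)\left(X^2-\frac X2\right)+2wX-\frac{3w^2+4w+5}4-\frac{4(X-w)}{1+w}. \]
Separate off the value at $X=1$ and use the first relation in \eqref{eq:Xw}. The result is
\begin{equation}\label{eq:Psi}
  \frac{8\cB}{(1-w)G}=\tau\Phi-\left(3w+7+\frac{16}{1+w}\right),
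\end{equation}
where
\[ \Phi=4(1+w)(3w^2-1)-\frac{\varphi}{1+X},\qquad \varphi=6w^3-2w^2-10w+14 . \]
Because $w$ decreases with $r$, it suffices to show that the right-hand side of \eqref{eq:Psi} has positive $w$-derivative at each of its zeros. The bracket in \eqref{eq:Psi} is positive, decreasing, and at most $23$. So we only need $\md\Phi/\md w>0$ at a zero.

At a zero $\Phi>0$. Since $\varphi>0$ on $[0,1]$, this forces $w>1/\sqrt3$. In that range $\varphi<9$ and $\varphi'\leqslant4$. With $\Theta=\tau/(X(1+X)^2)$ we have
\[ \frac{\md\Phi}{\md w}=36w^2+24w-4-\frac{\varphi'}{1+X}-w\varphi\Theta>19-9\Theta . \]
If $w^2\leqslant\frac9{10}$, then $5(X-1)<X(X+1)$ gives
\[ \Theta=\frac{X-1}{(1-w^2)X(X+1)}<2. \]
If $w^2>\frac9{10}$, then $\Phi>12-\frac92$. Hence $\tau\leqslant23/\Phi<4$ and $\Theta<1$. In both cases $\md\Phi/\md w>0$.
\end{proof}

We restore the weights by means of the variation-diminishing property of log-concave kernels, for which see \cite{karlin}. The short argument is included.

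\begin{proposition}\label{prop:monotone}
For $0<\alpha<1$ we have $I_*'(\alpha)<0$.
\end{proposition}

\begin{proof}
Wallis' integral may be written as
\begin{equation}\label{eq:wallis}
  |P_n(0)|=\frac2\pi\int_0^1\frac{t^n\,\md t}{\sqrt{1-t^2}}
  =\frac2\pi\int_0^\infty\frac{e^{-(n+1/2)v}}{\sqrt{2\sinh v}}\,\md v .
\end{equation}
By the convolution theorem, $a_n=\int_0^\infty e^{-nv}\kappa(v)\,\md v$. Here $\kappa(v)=\frac2\pi e^{-v/2}y(v)$, and
\[ y(v)=\frac2\pi\int_0^v\frac{\md z}{\sqrt{2\cosh v-2\cosh z}}=P_{-1/2}(\cosh v) \]
by Mehler's formula. Legendre's equation reads $(y'\sinh v)'=-\frac14y\sinh v$. It shows that $\ell=y'/y$ is negative for $v>0$, and that
\[ \left(\ell'y^2\sinh v\right)'=\frac{\ell y^2}{\sinh v}<0 . \]
Hence $\kappa'/\kappa=\ell-\frac12$ is decreasing.

Now $B_+=\int_0^\infty\kappa(v)\cB(\alpha e^{-v})\,\md v$. Suppose that this integral vanishes. By Proposition \ref{prop:kernel}, there is $v_0>0$ such that $\cB(\alpha e^{-v})$ is negative for $0\leqslant v<v_0$ and positive for $v>v_0$. We integrate by parts and subtract a multiple of $B_+=0$ to find
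\[ DB_+=\kappa(0)\cB(\alpha)+\int_0^\infty\big(\ell(v)-\ell(v_0)\big)\kappa(v)\cB(\alpha e^{-v})\,\md v<0 . \]
Since also $\partial B_+/\partial I<0$ at $I_*$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:inner}
Let $0<\alpha<1$. In the notation of Section \ref{sec:notation}, with $g$ given by \eqref{eq:gKE}, the equation
\begin{equation}\label{eq:critical}
  (1+\nu)CY-(1-\nu)Z=(1-w^2)\left(\tfrac3{16}-Q\right)+8(1-C)Q
\end{equation}
has exactly one solution $I=I_*(\alpha)$ in $(0,\pi/2)$. The circular orbit of an inner asteroid is stable for $0<I<I_*(\alpha)$ and unstable for $I_*(\alpha)<I\leqslant\pi/2$. The function $I_*$ is real analytic, has negative derivative, and decreases from the value \eqref{eq:classical} to $0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:closed}, we have $A_+>0$, and \eqref{eq:critical} is the equation $B_+=0$. The remaining assertions are Propositions \ref{prop:unique}, \ref{prop:limits} and \ref{prop:monotone}.
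\end{proof}

\begin{remark}
Equation \eqref{eq:critical} gives, for example, $I_*(\frac12)\approx32.44^\circ$ and $I_*(\frac9{10})\approx14.5^\circ$.

The coefficients in \eqref{eq:quadratic} depend linearly on the perturbing mass. Hence the theorem also applies to several coplanar outer planets on circular orbits, and to an axisymmetric outer disc. If the ratios $\alpha$ that occur lie in $[\alpha_1,\alpha_2]\subset(0,1)$, then the orbit is stable for $I<I_*(\alpha_2)$ and unstable for $I_*(\alpha_1)<I\leqslant\pi/2$, whatever the distribution of mass.
\end{remark}

\section{The outer asteroid}\label{sec:outer}

For an outer asteroid both coefficients change sign. Put
\[ b_n=\frac{n+1}{n+2}\,a_n=|P_n(0)P_{n+2}(0)|,\qquad
   \cA(r)=\sum\frac n{n+1}r^nP_{n+1}'=H(r)-\frac1r\int_0^rH . \]
By \eqref{eq:wallis}, $b_n=\int_0^1t^n\,\md m(t)$ for a positive measure $m$ on $(0,1)$. Thus
\begin{equation}\label{eq:Aminus}
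  A_-=\int_0^1\cA(\alpha t)\,\md m(t).
\end{equation}

\begin{proposition}\label{prop:outer}
For $0<c<1$, both $A_-$ and $B_-/W$ have positive derivative with respect to $c$. Both are negative at $c=0$ and positive at $c=1$.
\end{proposition}

\begin{proof}
At $c=1$, Proposition \ref{prop:closed} gives $A_-=B_-=YW>0$. At $c=0$, Proposition \ref{prop:series} gives
\[ A_-=\sum nb_n\alpha^nP_n(0),\qquad B_-=\tfrac12\sum n^2b_n\alpha^nP_n(0). \]
These are negative, as we see by integrating against $m$ the identities
\[ \sum nr^nP_n(0)=-\frac{r^2}{(1+r^2)^{3/2}},\qquad
   \sum n^2r^nP_n(0)=\frac{r^2(r^2-2)}{(1+r^2)^{5/2}}. \]

The coefficient of $c^{2j}$ in $H$ is a positive multiple of $h_j(r)=r^{2j}(1+r^2)^{-2j-3/2}$. For $0<r<1$,
\[ \frac1r\int_0^rh_1=\frac{(5+2r^2)(1+r^2)}{15}\,h_1(r)<h_1(r). \]
Since $h_j/h_1$ is nondecreasing on $(0,1)$, we have $\frac1r\int_0^rh_j<h_j(r)$ for every $j\geqslant1$. So the coefficient of $c^{2j}$ in $\cA$ is positive for all $j\geqslant1$. By \eqref{eq:Aminus}, $\partial A_-/\partial c>0$.

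It remains to treat $\Psi=B_-/W$. With $t=\tan\delta$, equation \eqref{eq:Bclosed} gives
\begin{align*}
  \dot\Psi={}&(1+\nu)\dot Z-(1-\nu)C\dot Y+2\nu t(Z+CY)\\
  &+4C\nu t\left(\tfrac3{16}-Q\right)-(7+8C+w^2)\dot Q .
\end{align*}
If $\nu\geqslant1$, this is positive by Proposition \ref{prop:unique}. Let $\nu<1$. Because $Ct\leqslant\sin\sigma$,
\[ C\dot Y=2\nu q+\tfrac12Ct\big(g'(\theta_1)+g'(\theta_2)\big)\leqslant2\nu q+\dot Z+Ctg'(\theta_2). \]
From \eqref{eq:bounds} and $\nu\geqslant C/2$ we obtain $4(\frac3{16}-Q)\geqslant\frac{39}{64}$ and
\[ tZ-(1-\nu)q\geqslant\frac{tp}{\sin\sigma}\left(\frac C2-C^2\right)
   \geqslant-\frac{tp\,C^2}{2\sin\sigma}\geqslant-\frac3{32}Ct . \]
Combining these estimates with \eqref{eq:Qdot}, we find
\[ \frac{\dot\Psi}{Ct}\geqslant\frac{27}{64}\nu+g'(\theta_2)\left(\nu-1+\frac{7Lg_1}{\sin2\theta_1}\right). \]
Since $\theta_2<\pi/4$, equation \eqref{eq:ricg} gives $g'(\theta_2)<\frac38<\frac{27}{64}$. By \eqref{eq:glower} and \eqref{eq:trig},
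\[ \frac{7Lg_1}{\sin2\theta_1}\geqslant\frac{21}{16(1+w)}\cdot\frac{\cos\theta_2}{\cos\theta_2+1/7}>\frac1{1+w}. \]
Finally $2\nu\geqslant w$, and therefore $\dot\Psi>Ctg'(\theta_2)\big(w-1+\frac1{1+w}\big)\geqslant0$.
\end{proof}

\begin{theorem}\label{thm:outer}
For each $0<\alpha<1$, the functions $A_-$ and $B_-$ have exactly one zero each in $(0,\pi/2)$, say $I_A$ and $I_B$. The circular orbit of an outer asteroid is unstable if $I$ lies strictly between $I_A$ and $I_B$. It is stable for all other $I\in(0,\pi/2]$ different from $I_A$ and $I_B$. For at least one value of $\alpha$ the unstable interval is empty.
\end{theorem}

\begin{proof}
All but the last assertion follow from Proposition \ref{prop:outer}, which also shows that $I_A$ and $I_B$ are continuous in $\alpha$. By \eqref{eq:Aseries} and \eqref{eq:coefficient},
\[ A_-=\tfrac3{16}(5c^2-1)\alpha^2+O(\alpha^4),\qquad
   A_--B_-=\tfrac{45}{256}s^2(7c^2-1)\alpha^4+O(\alpha^6). \]
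So $I_B<I_A$ for small $\alpha$. Now fix $I=4\arctan\frac14$ and let $\alpha\to1$. The moduli $\tan(\theta_j/2)$ tend to $\frac35$ and $\frac14$. By \eqref{eq:gKE}, the limiting values of $g_1$ and $g_2$ are $0.3005\ldots$ and $0.0976\ldots$, and
\[ \frac{A_-}W\to-p+\tfrac{161}{240}q+8Q<-0.02,\qquad
   \frac{B_-}W\to p-7Q-\tfrac3{16}>0.004 . \]
Hence $I_A<I<I_B$ for $\alpha$ near $1$, and the two curves must meet.
\end{proof}

\section{Two planets of arbitrary mass ratio}\label{sec:planets}

Now let both bodies have mass, with the index $1$ for the inner planet. Let $\Lambda_j$ be the angular momentum that planet $j$ would have on a circular orbit, and put
\[ \lambda=\frac{\Lambda_1}{\Lambda_2}=\frac{m_1}{m_2}\sqrt\alpha. \]
We fix the total angular momentum at its value for circular orbits of mutual inclination $I$. After elimination of the nodes, the secular system has two degrees of freedom. We measure both pericentres from the same direction on the line of nodes and put $(x_j,y_j)=e_j(\cos\omega_j,\sin\omega_j)$. To leading order, the pairs $\sqrt{\Lambda_j}\,(x_j,y_j)$ are canonical. By \eqref{eq:derivatives},
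\[ W_c:=\frac{\partial W}{\partial c}=\frac{q\sin\sigma}L\,W. \]

\begin{proposition}\label{prop:MN}
Up to terms of higher order, $R-W$ equals
\begin{equation}\label{eq:form}
\begin{split}
  &A_+x_1^2+A_-x_2^2+\tfrac12W_c\left(\lambda x_1^2+\lambda^{-1}x_2^2\right)-Mx_1x_2\\
  {}+{}&B_+y_1^2+B_-y_2^2+\tfrac12W_c\left(\lambda y_1^2+\lambda^{-1}y_2^2\right)-Ny_1y_2,
\end{split}
\end{equation}
where
\begin{align}
  M/W&=\left(Y+20Q-\tfrac34\right)\sin\sigma+4Cp,\label{eq:M}\\
  N/W&=\left(2\Omega-Y-20Q-\tfrac34\right)\sin\delta+\tfrac12(7+w^2)Lq.\label{eq:N}
\end{align}
\end{proposition}

\begin{proof}
Conservation of angular momentum gives
\[ \cos i=c+\tfrac12(c+\lambda)e_1^2+\tfrac12(c+\lambda^{-1})e_2^2+\cdots. \]
Together with Proposition \ref{prop:series}, this accounts for all terms which involve only one eccentricity.

Let $\cos\psi=\cos u_1\cos u_2+c\sin u_1\sin u_2$. To first order, the weights in \eqref{eq:Rseries} for the two planets are $1-(n+2)e_1\cos(u_1-\omega_1)$ and $1+(n-1)e_2\cos(u_2-\omega_2)$. So the mixed terms have the stated shape, with
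\[ M=(D+2)(D-1)U,\qquad N=(D+2)(D-1)V. \]
Here $U$ and $V$ arise from \eqref{eq:Wintegral} by inserting in the average the factors $\cos u_1\cos u_2$ and $\sin u_1\sin u_2$, respectively. Only the $P_n(\cos\psi)$ with $n$ odd contribute to them.

For odd $n$ let $\varepsilon_n=P_n'(0)/(n(n+1))$, so that $\varepsilon_n^2=a_{n+1}/n^2=a_{n-1}/(n+1)^2$. For a unit vector $z$, the addition theorem gives
\begin{equation}\label{eq:addition}
  \av{P_n(z_1\cos u+z_2\sin u)\,(\cos u,\sin u)}=\varepsilon_nP_n'(z_3)\,(z_1,z_2).
\end{equation}
In particular $\av{P_n(s\sin u)\sin u}=\varepsilon_nsP_n'(c)$. Integrating this by parts, and differentiating it with respect to $I$, we get
\begin{align*}
  \av{P_n'(s\sin u)\cos^2u}&=\varepsilon_nP_n',\\
  \av{cP_n'(s\sin u)\sin^2u}&=\varepsilon_n\big(n(n+1)P_n-cP_n'\big).
\end{align*}
Now apply \eqref{eq:addition} with $u=u_2$ and $z=(\cos u_1,c\sin u_1,s\sin u_1)$. This yields
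\[ U=\sum_{n\text{ odd}}\varepsilon_n^2\alpha^nP_n',\qquad
   V+cU=\sum_{n\text{ odd}}n(n+1)\varepsilon_n^2\alpha^nP_n . \]
We shift to even indices and compare coefficients to find $U=\alpha S_--S_+/\alpha$ and
\begin{equation}\label{eq:Mseries}
  M=\alpha\sum\frac{n(n+3)}{(n+2)^2}\,a_n\alpha^nP_{n+1}'=\alpha(T_--S_-)-2U .
\end{equation}
By \eqref{eq:T} and \eqref{eq:S},
\[ \frac UW=\left(\tfrac12-8Q\right)\sin\sigma-2Cp,\qquad
   \frac{M+2U}W=\left(Y+4Q+\tfrac14\right)\sin\sigma, \]
which proves \eqref{eq:M}.

The formula for $U/W$ extends analytically to the square $|\sigma|,|\delta|<\pi/2$. Exchanging $\sigma$ and $\delta$ turns $U/W$ into $V/W$ and $g_2$ into $-g_2$. Hence
\[ V/W=\left(\tfrac12+8Q\right)\sin\delta-2Lq. \]
Finally, let $\Gamma=D(D+1)(V+cU)=\sum_{n\text{ odd}}n^2a_{n-1}\alpha^nP_n$. Then
\begin{align*}
  (\alpha+\alpha^{-1})\Gamma&=\sum a_n\alpha^n\big(n^2P_{n-1}+(n+1)^2P_{n+1}\big)\\
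  &=\sum a_n\alpha^n\big((2n^2+2n+1)cP_n-s^2P_n'\big)=c(4\Omega+1)W-s^2W_c .
\end{align*}
Thus $\Gamma/W=(2\Omega+\frac12)\sin\delta-\frac12(1-w^2)Lq$. Substituting in $N=\Gamma-2V-c(M+2U)$ gives \eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:domination}
If $0<I\leqslant I_*(\alpha)$, then $A_->0$, $B_->0$, $|M|<W_c$ and $|N|<W_c$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:inner}, $\tau=\cot^2I>\frac32$. In the notation of \eqref{eq:H},
\[ r^2\cA(r)=(X-w)\left(X-\frac12-\frac1{1+w}\right)G . \]
This is positive for all $0<r<1$, because
\[ \left(\frac12+\frac1{1+w}\right)^2-1=\frac{(1-w)(5+3w)}{4(1+w)^2}<\tau(1-w^2)=X^2-1 . \]
So $A_->0$ by \eqref{eq:Aminus}. By \eqref{eq:Mseries}, $M/\alpha$ is obtained from $A_-$ on replacing $b_n$ with $b_n(1+\frac1{n+2})$. These are again the moments of a positive measure, so $M>0$.

From now on all quantities are evaluated at $\alpha$. The bounds \eqref{eq:bounds} give $20Q+4Cp/\sin\sigma\leqslant\frac34$. Hence $M\leqslant YW\sin\sigma<W_c$.

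Next we bound $N$ from above. Put $\mu=1-w^2$. We have
\[ 2\Omega-Y-20Q\leqslant\frac wL(q+2g_2)\sin\sigma-\frac38\mu, \]
and $2g_2\sin\sigma\leqslant\frac38\tan\theta_2\sin\sigma\leqslant\frac38L(1-w)$. It follows from \eqref{eq:N} that
\[ \frac{W_c-N}W>\frac38(3-w)\sin\delta+(1-w)\frac{q\sin\sigma}L-\frac{7+w^2}2Lq . \]
Now $\frac38\sin\delta\geqslant(1+w)Lq$ by \eqref{eq:bounds}, and $\sin\sigma\geqslant L^2\mu$ by \eqref{eq:trig}. The right-hand side is therefore at least $\frac12Lq(1-w)(1+3w-2w^2)\geqslant0$.

For the lower bound on $N$ we use two consequences of $I\leqslant I_*$. First, Proposition \ref{prop:limits} gives $L^2\leqslant C$, that is, $w\geqslant L$. Second, $B_+\geqslant0$ gives $\Omega\geqslant Z_0:=Z-CY$. Since $\sin2\theta/g(\theta)\geqslant\frac{32}3\cos^2\theta$ and $\cos^2\theta_1+\cos^2\theta_2=1+CL$,
\[ Z_0=\frac{g_1\sin2\theta_2+g_2\sin2\theta_1}L\geqslant\frac{32}3\cdot\frac{1+L^3}L\,Q\geqslant20Q . \]
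In particular $(B_--B_+)/W=2Z_0-16CQ>0$, so that $B_->0$. It also follows that
\begin{equation}\label{eq:Omegalower}
  2\Omega-20Q\geqslant L\Omega+(1-L)Z_0\geqslant\chi Z_0+wCY-\tfrac3{16}L\mu,
\end{equation}
where $\chi=1-L+\frac w2\geqslant1-\frac L2\geqslant1-\frac w2$.

Put $v=\sin^2\delta=1-L^2$ and $\varrho=q/\sin\delta$. Then $CY=\varrho wv$. By \eqref{eq:bounds}, $Z\geqslant\varrho\sin^2\sigma=\varrho(v+L^2\mu)$. Convexity of $g$ gives $q\geqslant g(\delta)$, to which we apply \eqref{eq:glower}. Thus
\begin{equation}\label{eq:rho}
  Z_0\geqslant\varrho\big((1-w)v+L^2\mu\big),\qquad \tfrac3{16}\leqslant\varrho\left(L+\tfrac v7\right).
\end{equation}
By \eqref{eq:N} and $\sin\sigma-v\geqslant L^2\mu$,
\[ \frac{W_c+N}{Wq}\geqslant\frac{2\Omega-20Q-\frac34}\varrho+4L+\frac{L\mu}2 . \]
Inserting \eqref{eq:Omegalower} and \eqref{eq:rho}, we conclude that
\begin{align*}
  \frac{W_c+N}{Wq}&\geqslant v\left(\chi(1-w)+w^2-\frac47\right)+L\mu\left((\chi-1)L+\frac12-\frac v7\right)\\
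  &\geqslant v\left(\frac58-\frac47\right)+L\mu v\left(\frac12-\frac17\right)>0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:planets}
Let $0<\alpha<1$. Consider the equilibrium of the secular two-planet problem formed by circular orbits of mutual inclination $I$.
\begin{itemize}
  \item If $0<I\leqslant I_*(\alpha)$, it is Lyapunov stable for every mass ratio.
  \item If $I_*(\alpha)<I<\pi/2$, it is unstable for all sufficiently small $m_1/m_2$.
  \item If $I=\pi/2$, it is unstable for every mass ratio.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\lambda x_1^2+\lambda^{-1}x_2^2\geqslant2|x_1x_2|$, and likewise for $y_1,y_2$. In the first case $A_+>0$ and $B_+\geqslant0$, so Proposition \ref{prop:domination} shows that \eqref{eq:form} is positive definite for every $\lambda>0$. The conserved quantity $R$ then has a strict local minimum at the equilibrium.

Let $d_x$ and $d_y$ be the determinants of the two binary forms in \eqref{eq:form}. The characteristic polynomial of the linearized system is a monic quartic whose constant term is a positive multiple of $d_xd_y$. If $d_xd_y<0$, it has a positive root, and the equilibrium is unstable.

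In the second case $W_c>0$. As $\lambda\to0$, we have $\lambda d_x\to\frac12A_+W_c>0$ and $\lambda d_y\to\frac12B_+W_c<0$.

In the third case $W_c=N=0$. Also $A_+>0$, while $A_-$, $B_+$ and $B_-$ are negative by Propositions \ref{prop:unique} and \ref{prop:outer}. Hence $d_x=A_+A_--\frac14M^2<0$ and $d_y=B_+B_->0$.
\end{proof}

\begin{remark}
Two questions are not settled here. In the restricted problems, the equilibrium is degenerate exactly at a critical inclination, and its stability there depends on terms of higher order in $e$. For a fixed mass ratio, Proposition \ref{prop:MN} gives the linearized system in closed form, but we have not counted the changes of stability above $I_*(\alpha)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bailey} W.~N. Bailey, \emph{Generalized Hypergeometric Series}, Cambridge University Press, 1935.

\bibitem{cwz} H.~H. Chan, J.~Wan and W.~Zudilin, Legendre polynomials and Ramanujan-type series for $1/\pi$, \emph{Israel J. Math.} 194 (2013), 183--207.

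\bibitem{io} T.~Ito and K.~Ohtsuka, The Lidov--Kozai oscillation and Hugo von Zeipel, \emph{Monogr. Environ. Earth Planets} 7 (2019), 1--113; arXiv:1911.03984.

\bibitem{jm} W.~H. Jefferys and J.~Moser, Quasi-periodic solutions for the three-body problem, \emph{Astron. J.} 71 (1966), 568--578.

\bibitem{karlin} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{kozai} Y.~Kozai, Secular perturbations of asteroids with high inclination and eccentricity, \emph{Astron. J.} 67 (1962), 591--598.

\bibitem{kd} P.~S. Krasil'nikov and A.~V. Dobroslavskiy, Averaged circular spatial restricted three-body problem: internal case, new results, \emph{Dokl. RAN. Math. Inf. Proc. Upr.} 512 (2023), 33--41.

\bibitem{krasinsky} G.~A. Krasinsky, Critical inclinations in planetary problems, \emph{Celestial Mech.} 6 (1972), 60--83.

\bibitem{lh} A.-S. Libert and J.~Henrard, Exoplanetary systems: the role of an equilibrium at high mutual inclination in shaping the global behavior of the 3-D secular planetary three-body problem, \emph{Icarus} 191 (2007), 469--485.

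\bibitem{lidov} M.~L. Lidov, The evolution of orbits of artificial satellites of planets under the action of gravitational perturbations of external bodies, \emph{Planet. Space Sci.} 9 (1962), 719--759.

\bibitem{lz} M.~L. Lidov and S.~L. Ziglin, The analysis of restricted circular twice-averaged three body problem in the case of close orbits, \emph{Celestial Mech.} 9 (1974), 151--173.

\bibitem{mg} C.~Migaszewski and K.~Go\'zdziewski, Equilibria in the secular, non-coplanar two-planet problem, \emph{Mon. Not. R. Astron. Soc.} 395 (2009), 1777--1794; arXiv:0812.2949.

\bibitem{rs} M.~Rogers and A.~Straub, A solution of Sun's \$520 challenge concerning $520/\pi$, \emph{Int. J. Number Theory} 9 (2013), 1273--1288.

\bibitem{wz} J.~Wan and W.~Zudilin, Generating functions of Legendre polynomials: a tribute to Fred Brafman, \emph{J. Approx. Theory} 164 (2012), 488--503.

\bibitem{zeipel} H.~von Zeipel, Sur l'application des s\'eries de M.~Lindstedt \`a l'\'etude du mouvement des com\`etes p\'eriodiques, \emph{Astron. Nachr.} 183 (1910), 345--418.

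\end{thebibliography}

\end{document}
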